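\documentclass[11pt]{amsart}
\usepackage[hmarginratio=1:1]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\lk}{lk}

\title{Non-cubical isometries of CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bregman proved that a CAT(0) cube complex $X$ with $\Aut(X)\neq\Isom(X)$ has a full subcomplex $Y\times\R^n$, where the cubulation of $\R^n$ is standard unless $n=2$. We give a short, elementary proof using hyperplanes. It also shows that the subcomplex can be chosen to contain any given maximal cube on which an isometry fails to be cubical, and describes how it is attached to the rest of $X$.
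\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a locally finite, finite-dimensional CAT(0) cube complex. We write $\Isom(X)$ for the isometry group of its CAT(0) metric, and $\Aut(X)$ for the subgroup of isometries that send cubes onto cubes.

The two groups already differ for the \textit{standard} $\R^n$, cubulated by the integer translates of $[0,1]^n$. They also differ for the plane made of five or more quadrants arranged around a point, since it can be rotated through any angle. More generally, call a CAT(0) square complex a \textit{singular plane} if it is homeomorphic to $\R^2$ and some vertex lies in more than four squares. Bregman showed that one of these spaces is present whenever the two groups differ.

\begin{maintheorem}[Bregman {\cite[Theorem 1]{Br17}}]\label{main1}
If $\Aut(X)\neq\Isom(X)$, then some full subcomplex of $X$ is a cubical product $Y\times\R^n$ with $n\geq1$. The cubulation of $\R^n$ is standard when $n\neq2$.
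\end{maintheorem}

The aim of this note is to give a simpler proof. We prove the following more precise statement, which says where the product lies and how it is related to the isometry.

\begin{maintheorem}\label{main2}
Let $f\in\Isom(X)$, and let $C$ be a maximal cube such that $f(C)$ is not a cube. Then $C$ lies in a convex subcomplex $Z=Y\times R$ with the following properties.
\begin{enumerate}
\item $R$ is a standard $\R^n$ with $n\geq1$, or a singular plane.
\item No edge of $Z$ in the direction of $R$ is sent by $f$ onto an edge.
\item Either $Z=X$, or $\dim R\geq2$ and $Z$ is the closure of a connected component of $X\setminus(Y\times R^{(0)})$.
\end{enumerate}
\end{maintheorem}

Theorem \ref{main2} also implies the refined form of Theorem \ref{main1} given in \cite[Theorem 5.1]{Br17}. That form allows several factors like $R$, and Remark \ref{several} shows how to obtain them all at once.

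The proof in \cite{Br17} writes $f$ on one cube as a Euclidean isometry and puts its matrix in block form. It then develops $f$ from cube to cube, studies the singular links by means of regular neighborhoods and a volume count, and assembles the product one factor at a time. We know of no other proof. Related work computes the isometry groups of particular complexes \cite{Br22,Gr19}, and Grindstaff \cite{Gr19} observes that the converse of Theorem \ref{main1} fails.

We keep Bregman's idea of decomposing into blocks, but we define the blocks at every point of $X$, so that nothing has to be developed. This is possible because the metric alone detects the suspension factors of a link (Lemma \ref{poles}). The blocks are then parallel along each hyperplane, and they divide the hyperplanes crossing it into two classes. The product $Y\times R$ is read off from these classes.

\textbf{Outline:} In \S\ref{sec:background} we collect standard facts about links and hyperplanes. In \S\ref{sec:local} we define the blocks and follow them along hyperplanes. Both theorems are proved in \S\ref{sec:global}, and \S\ref{sec:examples} contains two examples.

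\section{Background on links and hyperplanes}\label{sec:background}

The facts recalled here can be found in \cite{BH99,Sa95,Wi12}. Let $O_n$ be the join of $n$ copies of $S^0$, which is the link of a vertex in the standard $\R^n$. A CAT(0) cube complex whose vertex links all have this form is a complete, simply connected flat manifold tiled face to face by unit cubes, so it is a standard $\R^n$.

A point $x$ in the interior of a $d$-cube $C$ has as its link the flag complex $L_x=O_d*\lk(C)$. The tangent cone $T_x$ is the cone on $L_x$, with one Euclidean orthant for each simplex. A small ball about $x$ is isometric to a ball about the origin of $T_x$ \cite[I.7.39]{BH99}.

The \textit{carrier} of a hyperplane $H$ is the union of the cubes that meet it. It is a convex subcomplex isomorphic to $H\times[0,1]$, and the \textit{open carrier} $N(H)=H\times(0,1)$ is open and convex in $X$. The hyperplane $H$ is itself a CAT(0) cube complex, whose hyperplanes are its intersections with the hyperplanes crossing it. Its vertex links are the links $\lk(e)$ of the edges $e$ dual to $H$. A vertex of $\lk(e)$ is a square containing $e$, and we \textit{label} it by the hyperplane that crosses $H$ in this square.

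A connected subcomplex is convex if its vertex links are full subcomplexes of those of $X$. A convex subcomplex is full and CAT(0), and its hyperplanes are its intersections with those of $X$. We will use the following criterion for products.

\begin{lemma}[Caprace--Sageev {\cite[Lemma 2.5]{CS11}}]\label{CS}
Suppose the hyperplanes of a CAT(0) cube complex are divided into two classes, and each member of one class crosses each member of the other. Then the complex is a cubical product of two factors, whose hyperplanes are the two classes.
\end{lemma}

The next two lemmas are also well known; for the second, see \cite[\S1.1]{BCN89}. We include their proofs.

\begin{lemma}\label{colors}
Color each hyperplane of a CAT(0) cube complex red or blue, and give each edge the color of its hyperplane. If any two edges of different colors with a common vertex span a square, then every red hyperplane crosses every blue one.
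\end{lemma}
\begin{proof}
Let $H$ be red and $K$ blue. Take an edge path whose first edge is dual to $H$ and whose last edge is dual to $K$. Whenever a red edge is followed by a blue one, push the path across the square they span. This exchanges their two hyperplanes. Eventually all the blue edges come first, so at some step $H$ and $K$ were exchanged across a square.
\end{proof}

\begin{lemma}\label{octahedron}
Let $n\geq3$, and let $L$ be a connected flag complex in which every vertex has link $O_{n-1}$. Then $L\cong O_n$.
\end{lemma}
\begin{proof}
Fix a vertex $u$. Each neighbor $w$ of $u$ has exactly one neighbor $w^*$ that is neither equal nor adjacent to $u$, namely the vertex opposite $u$ in $\lk(w)$. If $z$ is adjacent to both $u$ and $w$, then $z$ is adjacent to $w^*$ in $\lk(w)$, so $z^*=w^*$. Since $\lk(u)$ is connected, $w^*$ does not depend on $w$. Thus $L$ contains $\{u,w^*\}*\lk(u)\cong O_n$. Every vertex of this subcomplex has all of its $2n-2$ neighbors in the subcomplex, so the subcomplex is $L$.
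\end{proof}

\section{The local structure of two cubulations}\label{sec:local}

Fix $f\in\Isom(X)$. The preimages of the cubes under $f$ form a second cubulation $X'$ of the same metric space. In this section we compare $X$ and $X'$, first at a point and then along a hyperplane.

\subsection{The Euclidean factor of a tangent cone}

Let $L$ be a finite flag complex and $T$ the cone on it. We write points of $T$ as sums $\xi=\sum\xi_w w$ over the vertices of $L$, with nonnegative coefficients supported on a simplex. For a vertex $u$, let $A(u)$ be the set of vertices that are neither equal nor adjacent to $u$.

Call $u$ and $w$ \textit{opposite poles} if $A(u)=\{w\}$ and $A(w)=\{u\}$. The poles span a join factor $O_k$ of $L$. Hence $T=E\times T^\circ$, where $E\cong\R^k$ is the cone on $O_k$.

To describe $E$ metrically, let $|\xi|$ be the distance from $\xi$ to the origin, and put
\[
\langle\xi,\eta\rangle=\tfrac12\bigl(|\xi|^2+|\eta|^2-d(\xi,\eta)^2\bigr).
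\]
The condition below is modeled on the linear subcone of Alexandrov geometry \cite{AKP}.

\begin{lemma}\label{poles}
A point $\xi\in T$ lies in $E$ if and only if there is $\bar\xi\in T$ such that $\langle\xi,\eta\rangle+\langle\bar\xi,\eta\rangle=0$ for all $\eta\in T$. Consequently the splitting $T=E\times T^\circ$ depends only on the metric of $T$ and its origin.
\end{lemma}
\begin{proof}
If $\xi\in E$, then $\langle\xi,\eta\rangle$ is the Euclidean scalar product of $\xi$ with the $E$-coordinate of $\eta$, and we take $\bar\xi=-\xi$.

For the converse, we first check that for every vertex $u$ and every $\xi\in T$,
\begin{equation}\label{formula}
\langle u,\xi\rangle=\xi_u-\Bigl(\sum_{w\in A(u)}\xi_w^2\Bigr)^{1/2}.
\end{equation}
If $\xi_u>0$, then $u$ and $\xi$ lie in one orthant and the sum vanishes, so this is clear. If $\xi_u=0$, write $\xi=\alpha+\beta$, where $\beta$ is the part supported on $A(u)$. Let $P_\alpha$ and $P_\beta$ be the orthants spanned by the two supports. The cone on the full subcomplex spanned by $u$ and the support of $\xi$ is $P_\alpha\times(P_\beta\vee\R_{\geq0}u)$. Erasing all other coordinates is a $1$-Lipschitz retraction onto this cone, so we may compute distances inside it. We get $d(u,\xi)^2=|\alpha|^2+(1+|\beta|)^2$, which gives \eqref{formula}.

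Now suppose that $\bar\xi$ exists and that $\xi_u>0$. Then $\langle u,\bar\xi\rangle=-\xi_u<0$, so
\[
\sum_{w\in A(u)}\bar\xi_w^{\,2}=\xi_u^2 .
\]
On the other hand, each $w\in A(u)$ has $\langle w,\xi\rangle\leq-\xi_u$ by \eqref{formula}, and therefore $\bar\xi_w\geq\langle w,\bar\xi\rangle\geq\xi_u$. It follows that $A(u)$ is a single vertex $w$, and that $\bar\xi_w>0$. Exchanging the roles of $\xi$ and $\bar\xi$ gives $A(w)=\{u\}$. So every vertex in the support of $\xi$ is a pole, and $\xi\in E$.

Finally, the $E$-coordinate of $\eta$ is determined by the numbers $\langle\xi,\eta\rangle$ with $\xi\in E$. Two points have the same $T^\circ$-coordinate exactly when their distance equals that of their $E$-coordinates.
\end{proof}

\subsection{Blocks}

By Lemma \ref{poles}, the cubulations $X$ and $X'$ give the \emph{same} splitting $T_x=E_x\times T_x^\circ$ at each point $x$. Call the lines in $E_x$ through opposite poles the \textit{axes} of the cubulation at $x$. Thus $E_x$ carries two systems of orthogonal axes.

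Identify a small ball about $x$ with a ball in $E_x\times T_x^\circ$. In this ball, each of $X$ and $X'$ is the product of a cubulation of $T_x^\circ$ with a standard cubulation of $E_x$ parallel to its axes. So for $y$ near $x$, we may \textit{translate} $E_x$ to a subspace of $E_y$. In either cubulation, the axes at $y$ are the translates of the axes at $x$, possibly together with further axes orthogonal to these.

\begin{definition}
A \textit{block} at $x$ is a minimal nonzero subspace of $E_x$ that is spanned by axes of $X$ and is also spanned by axes of $X'$.
\end{definition}

The subspaces spanned by axes of both cubulations are closed under intersections and orthogonal complements in $E_x$. Hence $E_x$ is the orthogonal sum of the blocks, and each axis lies in exactly one block. The description of the axes at $y$ shows that
\begin{equation}\label{translate}
\textit{for $y$ near $x$, the translate of a block at $x$ is a block at $y$.}
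\end{equation}

\subsection{Blocks along a hyperplane}

Let $H$ be a hyperplane of $X$. At each point $x$ of $N(H)=H\times(0,1)$, the direction of the interval is an axis of $X$, which we call the \textit{normal} to $H$. Let $B_H(x)$ be the block containing it. By \eqref{translate}, $B_H(y)$ is the translate of $B_H(x)$ for $y$ near $x$. In particular, its dimension is constant on $N(H)$. We call this dimension the \textit{rank} of $H$.

\begin{definition}
Two crossing hyperplanes $H$ and $K$ are \textit{tied} if $B_H=B_K$ at one point, and hence at every point, of the convex set $N(H)\cap N(K)$. We write $\cY(H)$ for the set of hyperplanes that cross $H$ and are not tied to it.
\end{definition}

\begin{lemma}\label{edge}
Let $e$ be an edge dual to a hyperplane $H$ of rank $n$. The vertices of $\lk(e)$ whose labels are tied to $H$ span a join factor $O_{n-1}$ of $\lk(e)$.
\end{lemma}
\begin{proof}
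Let $x$ be the midpoint of $e$, so that $L_x=O_1*\lk(e)$. The poles in $B_H(x)$ span a join factor $O_n$ of $L_x$ that contains $O_1$. Let $w$ be a vertex of $\lk(e)$ with label $K$, and move from $x$ in the direction $w$ to a nearby point $y$. Then $y\in N(H)\cap N(K)$, and the direction of motion is normal to $K$. This direction lies in $B_H(y)$ if $w\in B_H(x)$, and is orthogonal to $B_H(y)$ otherwise. So $K$ is tied to $H$ exactly when $w\in B_H(x)$.
\end{proof}

\begin{lemma}\label{same}
If $H$ and $K$ are tied, then $\cY(H)=\cY(K)$.
\end{lemma}
\begin{proof}
Color each hyperplane $H\cap J$ of the cube complex $H$ red or blue according to whether $J$ is tied to $H$ or not. By Lemmas \ref{edge} and \ref{colors}, every red hyperplane crosses every blue one. So if $J\in\cY(H)$, there is a point $x\in H\cap J\cap K$. At this point $B_K(x)=B_H(x)\neq B_J(x)$, and hence $J\in\cY(K)$. The reverse inclusion follows by symmetry.
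\end{proof}

\section{The product subcomplex}\label{sec:global}

There are two ways in which $X$ and $X'$ can disagree along a hyperplane. Its normal may fail to be an axis of $X'$, or the two cubulations may be shifted against each other along it. We find a product in each case.

\subsection{Hyperplanes of rank at least two}

\begin{proposition}\label{higher}
Let $H$ be a hyperplane of rank $n\geq2$. Then the carrier of $H$ lies in a convex subcomplex $Z=Y\times R$ that satisfies (1)--(3) of Theorem \ref{main2}, with $\dim R=n$.
\end{proposition}
\begin{proof}
Let $\cA$ be the set of hyperplanes that can be reached from $H$ by a finite chain of ties, including $H$ itself. They all have rank $n$, and $U=\bigcup_{K\in\cA}N(K)$ is open and connected. By Lemma \ref{same}, the set $\cY=\cY(K)$ is the same for all $K\in\cA$. No hyperplane crosses itself, so $\cY$ is disjoint from $\cA$. Thus each $K\in\cA$ crosses every member of $\cY$, and every other hyperplane crossing $K$ is tied to $K$ and belongs to $\cA$.

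Consider the union of the cubes all of whose edges are dual to members of $\cA\cup\cY$, and let $Z$ be its component containing $U$. The vertex links of $Z$ are full, so $Z$ is convex. It contains the carrier of each member of $\cA$, so its hyperplanes are exactly those of $\cA\cup\cY$. Lemma \ref{CS} gives $Z=Y\times R$, where $R$ has hyperplanes $\cA$ and $Y$ has hyperplanes $\cY$.

In this product, $U=Y\times(R\setminus R^{(0)})$. Since $U$ is open in $X$ and connected, and its closure is $Z$, we obtain (3). If an edge of $X$ is also an edge of $X'$, its direction is a common axis, so its hyperplane has rank $1$. This gives (2).

It remains to identify $R$. By Lemma \ref{edge}, every edge of $R$ has link $O_{n-1}$ in $R$. So the link $L$ in $R$ of a vertex $v$ is a finite flag complex in which every vertex has link $O_{n-1}$. Moreover, $L$ is connected. Indeed, $R\setminus R^{(0)}$ is connected because $U$ is, and it maps continuously onto $L$ by sending $p$ to the initial direction of the geodesic $[v,p]$.

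If $n\geq3$, then $L\cong O_n$ by Lemma \ref{octahedron}, so $R$ is a standard $\R^n$. If $n=2$, then $L$ is a cycle of length at least four. In that case $R$ is a contractible surface without boundary, so it is a standard or singular plane.
\end{proof}

\subsection{Hyperplanes of rank one}

On each of its axes at $x$, the cubulation $X$ marks a coset of $\Z$, namely the coordinates of the vertices of its standard cubulation of $E_x$. This coset misses $0$ exactly when the axis is normal to a hyperplane whose open carrier contains $x$. In that case the marks on either side of $0$ give the distances to the two sides of the carrier. The same holds for $X'$.

A one-dimensional block is an axis of both cubulations. Call it \textit{shifted} if its two cosets are different. Translation to a nearby point moves both cosets by the same amount, so it preserves the distance between them. We may therefore call a hyperplane $H$ \textit{shifted} if it has rank $1$ and $B_H$ is shifted at one point, and hence at every point, of $N(H)$.

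\begin{proposition}\label{shifted}
If some hyperplane is shifted, then $X=Y\times R$, where $R$ is a standard $\R^m$ with $m\geq1$ and the hyperplanes of $R$ are the shifted ones. Properties (1)--(3) of Theorem \ref{main2} hold with $Z=X$.
\end{proposition}
\begin{proof}
Color the shifted hyperplanes red and the others blue. Let $e$ be a red edge with an endpoint $v$. Choose $x$ in the interior of $e$ so that $d(x,v)$ is less than the distance between the two cosets. On the axis at $x$ pointing toward $v$, the point $d(x,v)$ is marked by $X$, so $X'$ marks no point of $[0,d(x,v)]$. Hence $x$ lies in an open carrier $H'\times(0,1)$ of $X'$, and $[x,v]$ starts in the direction of the interval factor. A geodesic in a product keeps this direction, and $[x,v]$ is too short to reach the side of the carrier. So $v\in N(H')$, and $e$ is normal to $H'$ at $v$.

It follows that the direction of $e$ lies in $E_v$. Being a vertex of $L_v$, it is a pole of $X$. The line it spans is a common axis on which $X$ marks $0$ and $X'$ does not, so it is a shifted block. Translating this block along the edge at the opposite pole shows that this edge is red too.

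Thus the red edges at any vertex form pairs of opposite poles. In particular, each spans a square with every blue edge at that vertex. Lemmas \ref{colors} and \ref{CS} give $X=Y\times R$, where $R$ has the red hyperplanes. Every vertex link of $R$ is of the form $O_m$, so $R$ is standard. Finally, along an edge common to $X$ and $X'$ the two cosets agree, which gives (2).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main2}]
The cube $C$ lies in the carrier of each hyperplane that crosses it. If one of these hyperplanes has rank at least $2$ or is shifted, we are done by Proposition \ref{higher} or \ref{shifted}.

Suppose not, and let $x$ be the center of $C$. Since $C$ is maximal, $T_x=E_x$, and the axes of $X$ at $x$ are the normals to the hyperplanes crossing $C$. By assumption, each is also an axis of $X'$, and $X'$ marks the coset $\frac12+\Z$ on it. So $x$ is the center of a cube $C'$ of $X'$ with the same dimension and the same edge directions as $C$. The interior of $C$ is flat and open in $X$, so geodesics issuing from $x$ cannot branch before they leave it. Hence $C'=C$. This means that $f(C)$ is a cube, contrary to hypothesis.
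\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
An isometry between two cubes takes faces to faces. So an isometry of $X$ that sends every maximal cube onto a cube belongs to $\Aut(X)$. If $f\notin\Aut(X)$, then Theorem \ref{main2} applies to some maximal cube, and the convex subcomplex it provides is full.
\end{proof}

\begin{rmk}\label{several}
Let $Z_i=Y_i\times R_i$, for $1\leq i\leq k$, be the products that the two propositions give for the hyperplanes crossing $C$. Let $\cA_i$ and $\cY_i$ be the sets of hyperplanes of $R_i$ and $Y_i$. We list each $\cA_i$ once, so these sets are disjoint. If $j\neq i$, a member of $\cA_j$ that crosses $C$ belongs to $\cY_i$. Every member of $\cA_i$ crosses it, so $\cA_i\subset\cY_j$. Hence the copy of $R_i$ through a vertex of $C$ lies in every $Z_j$. The hyperplanes of $Z_1\cap\dots\cap Z_k$ are therefore all the members of the $\cA_i$, together with some hyperplanes common to all the $\cY_i$. By Lemma \ref{CS}, this intersection is a product $Y\times R_1\times\dots\times R_k$ containing $C$.
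\end{rmk}

\section{Examples}\label{sec:examples}

We end by illustrating the alternatives in parts (1) and (3) of Theorem \ref{main2}.

\begin{example}
Let $X$ consist of five or more quadrants arranged around a point, and let $f$ be a rotation through an angle that is not a multiple of $\pi/2$. Every hyperplane has rank $2$, and any two that cross are tied. Here $Z=X$ is a singular plane.
\end{example}

\begin{example}
Let $X$ be the standard $\R^n$, $n\geq2$, with one extra edge attached at the origin. Let $f$ fix this edge and act on $\R^n$ by an orthogonal matrix with no zero entries. Every hyperplane of $\R^n$ has rank $n$, and $Z=\R^n$ is a proper subcomplex of $X$. So the second alternative in (3) occurs in every dimension $n\geq2$.
\end{example}

\end{document}
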